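# Codimension two sections of subadjoint varieties via Weierstrass equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Liu proved that the GIT quotient of smooth codimension two linear sections of a subadjoint variety of type $F_4,E_6,E_7$ or $E_8$ is a moduli space of genus one curves with line bundles, independent of the type. We give a short and uniform proof. Every nondegenerate pencil has a normal form whose entries are the coefficients of a Weierstrass equation. The line bundles and the inverse of the moduli map can be read off from this form. Neither Vinberg theory nor the Bhargava–Ho correspondence is used.

## 1. Statement and previous work

We work over $\mathbb C$. Let $S\subset\mathbb PW$ be the subadjoint variety of type $G$. It is the closed orbit of the group $H$ in this table.

| $G$ | $D_4$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
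| $H$ | $SL_2^3\rtimes S_3$ | $Sp_6$ | $SL_6$ | $Spin_{12}$ | $E_7$ |
| $\dim W$ | 8 | 14 | 20 | 32 | 56 |
| $S$ | $(\mathbb P^1)^3$ | $LG(3,6)$ | $Gr(3,6)$ | $\mathbb S_6$ | $E_7/P_7$ |

In type $D_4$ we have included the permutations of the three factors in $H$. The group $H$ preserves a symplectic form $\omega$ and a quartic form $q$ on $W$, normalized as in §2.

A plane $U\subset W$ is *nondegenerate* if $q|_U$ has four distinct roots in $\mathbb PU$. Equivalently, $S\cap\mathbb P(U^\perp)$ is smooth of codimension two (see §8). Nondegenerate planes form an affine open set $\mathcal U_G\subset Gr(2,W)$. Put
$$M_G=\mathcal U_G/\!/H,\qquad M=M_{D_4}.$$

**The curve of a plane.** For $U\in\mathcal U_G$, let $C_U$ be the genus one curve
$$C_U=\{(A,v)\in (U\smallsetminus 0)\times\mathbb C:\ v^2=q(A)\}\,\big/\,(A,v)\sim(tA,t^2v).$$
Let $L_U$ be the pullback of $\mathcal O_{\mathbb PU}(1)$. Define a cubic map $A\mapsto A^\flat$ on $W$ by $\omega(A',A^\flat)=\frac12dq_A(A')$, and set
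$$\kappa(A,v)=[A^\flat+vA].$$
The vector $A^\flat+vA$ never vanishes. If $v\ne0$, then $\omega(A,A^\flat+vA)=2q(A)\neq0$. If $v=0$, then $A$ is a simple root of $q|_U$, so $A^\flat\ne0$. Thus $\kappa:C_U\to\mathbb PW$ is a morphism with $\kappa^*\mathcal O(1)=L_U^3$, and $(\kappa\times\kappa)^*\omega$ is a section of $L_U^3\boxtimes L_U^3$.

For a curve $C$, we write $\Gamma\subset C\times C$ for the diagonal and $s:C\times C\to\operatorname{Pic}^2C$ for the map $(P,P')\mapsto\mathcal O(P+P')$.

**The moduli functor.** A *datum* over a scheme $T$ is a triple $(C,L,D)$, where:

- $C/T$ is a smooth proper family of genus one curves;
- $L$ is a line bundle of relative degree 2, defining a section $o$ of $E=\operatorname{Pic}^2_{C/T}$;
- $D\subset E$ is a relative effective divisor of degree 3, disjoint from $o$ and linearly equivalent to $3o$ locally on $T$.

A relative effective divisor of degree 3 is the same as a section of $\operatorname{Sym}^3_TE$. Over $\mathbb C$, the conditions say that $D=[L_1]+[L_2]+[L_3]$ with $L_i\not\cong L$ and $L_1\otimes L_2\otimes L_3\cong L^3$. Let $\mathcal M$ be the fppf sheaf associated with the functor of isomorphism classes of data.

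Finally, give $a_i$ weight $i$, and let $\Delta$ be the discriminant of
$$y^2+a_1xy+a_3y=x^3+a_4x+a_6.\tag{1}$$
It has weight 12. Put
$$\widetilde B=\mathbb A^4\smallsetminus\{\Delta=0\},\qquad B=\widetilde B/\mathbb G_m=\mathbb P(1,3,4,6)\smallsetminus\{\Delta=0\}.$$

**Theorem 1 (Liu).** *Let $G$ be any of the five types.*

**(a)** *For $U\in\mathcal U_G$ we have $\kappa(C_U)\subset S$, and there is a unique divisor $D_U=[L_1]+[L_2]+[L_3]$ on $\operatorname{Pic}^2C_U$ with*
$$\operatorname{div}\,(\kappa\times\kappa)^*\omega=3\Gamma+s^*D_U.$$
*The triple $(C_U,L_U,D_U)$ is a datum. In type $D_4$, the $L_i$ are the pullbacks of $\mathcal O(1)$ from the three factors of $S$.*

**(b)** *These triples are the fibres of a natural datum $\alpha_G\in\mathcal M(\mathcal U_G)$.*

**(c)** *$B$ is a coarse moduli space for $\mathcal M$.*

**(d)** *The classifying morphism $\mathcal U_G\to B$ of $\alpha_G$ is $H$-invariant and induces an isomorphism $\phi_G:M_G\to B$.*

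*In particular $M$ is a coarse moduli space for $\mathcal M$. For $G=F_4,E_6,E_7,E_8$, the classifying morphism $\mathcal U_G\to M$ of $\alpha_G$ is $H$-invariant and induces an isomorphism*
$$\Phi_G=\phi_{D_4}^{-1}\circ\phi_G:\ M_G\xrightarrow{\ \sim\ }M.$$

The last assertion is the Main Theorem of [Liu]. Part (a) shows that, for $P\ne P'$, the points $\kappa(P)$ and $\kappa(P')$ are $\omega$-orthogonal exactly when $P+P'\in|L_i|$ for some $i$. We match our definitions with those of [Liu] in §8.

**Previous work.** In the four exceptional types, Vinberg [Vi] showed that $\mathbb C[\mathbb C^2\otimes W]^{SL_2\times H}$ is a polynomial ring with generators of degrees $2,6,8,12$. Bhargava and Ho [BH] parametrized nondegenerate orbits by triples $(C,L,\kappa)$, and found the three line bundles in type $D_4$. Manivel [Ma] exhibited a Cartan subspace common to the four exceptional types. Together with Vinberg's theory this identifies their GIT quotients, but it does not construct the datum $\alpha_G$.

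The only earlier proof of Theorem 1 that we know is Liu's. It obtains (a) by intersection theory and a case analysis on $C\times C$ and $\operatorname{Hilb}_2C$, and (b) by an embedding into a scheme of divisors. It obtains the coarse moduli property from a relative version of the Bhargava–Ho construction. It then builds a section of $\Phi_G$ from the triality model of the magic square, and concludes by Vinberg's theorem.

**What is new.** We replace these steps by a normal form (Lemma 2), in which $C_U$ is the curve (1) and $D_U$ is the divisor $y=0$. Beyond standard algebraic geometry, the proof uses only the three classical facts about $H$ listed in §2. None of them concerns pencils or curves.

In §7, which is not needed for Theorem 1, the same normal form gives explicit generators of the invariant ring. This reproves Vinberg's result in these cases. It also extends $\Phi_G$ to the full GIT quotients, as conjectured in [Liu, Remark 1.9].

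Two devices are borrowed. The vector $A^\flat+vA$ comes from the lifting laws for Freudenthal triple systems (see [BH, Po]). The reduction of a single vector to the shape $(1,0,c,d)$ is standard (see [Kr, Po]). We apply it to a pencil, after moving a root of $q$ to infinity.

## 2. The classical input

We use Freudenthal's model of $W$ [Cl, Kr, LM]. In types $F_4,E_6,E_7,E_8$, let $J$ be the Jordan algebra of Hermitian $3\times3$ matrices over the complex composition algebra of dimension $1,2,4,8$ respectively. In type $D_4$, let $J=\mathbb C^3$ be the algebra of diagonal matrices.

Write $\mathbf 1$ for the identity, $N$ for the determinant, $z^\#$ for the adjugate and $\langle\ ,\ \rangle$ for the trace form. Put $z\times w=(z+w)^\#-z^\#-w^\#$. Then
$$N(z+w)=N(z)+\langle z^\#,w\rangle+\langle z,w^\#\rangle+N(w),\qquad (z^\#)^\#=N(z)z,\qquad N(z^\#)=N(z)^2.$$
We have $W=\mathbb C\oplus J\oplus J\oplus\mathbb C$. For $A=(a,b,c,d)$ and $A'=(a',b',c',d')$,
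$$\omega(A,A')=ad'-a'd+\langle b',c\rangle-\langle b,c'\rangle,$$
$$q(A)=(ad-\langle b,c\rangle)^2-4\langle b^\#,c^\#\rangle+4aN(c)+4dN(b).$$
The variety $S$ is the closure of the set of points $[\nu(z)]$, where $\nu(z)=(1,z,z^\#,N(z))$. In type $D_4$, the three entries of $z$ are the affine coordinates on $(\mathbb P^1)^3$. The expansion of $N$ gives
$$\omega(\nu(z),\nu(z'))=N(z'-z).\tag{2}$$

Let $K=\operatorname{Aut}(J)^\circ$ in the exceptional types, and $K=S_3$ in type $D_4$. It acts on $W$ through the coordinates $b$ and $c$. We use the following facts.

**(F1)** *The image of $H$ in $GL(W)$ contains $K$ and, for $z\in J$ and $u\in\mathbb C^*$, the maps*
$$n_z(a,b,c,d)=\big(a,\ b+az,\ c+b\times z+az^\#,\ d+\langle c,z\rangle+\langle b,z^\#\rangle+aN(z)\big),$$
$$h_u(a,b,c,d)=(u^{-3}a,\ u^{-1}b,\ uc,\ u^3d).$$
These are standard elements of the Freudenthal group [Kr, §3].

**(F2)** *$H$ is transitive on the smooth points of the quartic $\{q=0\}\subset\mathbb PW$.* See [LM, §5.3] or [Cl], and [GKZ, Ch. 14] for $2\times2\times2$ tensors.

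**(F3)** *The $K$-conjugates of diagonal matrices are Zariski dense in $J$, and $K$ realizes every permutation of the diagonal entries.*

Fact (F3) is trivial in type $D_4$. In the other types, density follows from the spectral theorem for the Euclidean real form of $J$ [FK, Thm. III.1.2 and Cor. IV.2.7], since that real form is Zariski dense. The permutations come from conjugation by signed permutation matrices in $SO_3$. Subtracting multiples of $\mathbf 1$ gives the same density statement for traceless matrices.

## 3. The normal form

For $a_1,a_3\in\mathbb C$ and a traceless $X\in J$, let $U(a_1,a_3,X)$ be the plane spanned by
$$A_0=(1,0,-X,a_3),\qquad A_1=(0,0,\mathbf 1,a_1).\tag{3}$$

**Lemma 2.** *Every nondegenerate plane is $H$-conjugate to some $U(a_1,a_3,X)$.*

*Proof.* Let $A_1\in U$ be a root of $q|_U$. It is simple, so $dq_{A_1}$ is nonzero on $U$. At the point $(0,0,\mathbf 1,0)$ the form $q$ vanishes, and its differential is $A'\mapsto4a'$. By (F2) we may therefore assume $A_1=(0,0,\mathbf 1,0)$. Then $U$ contains a vector $A_0=(1,b,c,d)$.

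Applying $n_{-b}$ turns the two vectors into $A_0=(1,0,*,*)$ and $A_1=(0,0,\mathbf 1,*)$. Adding a multiple of $A_1$ to $A_0$ makes the third coordinate of $A_0$ traceless. ∎

For such a plane, put
$$m=x\mathbf 1-X,\qquad \ell=a_1x+a_3,\qquad p=N(m)=x^3+a_4x+a_6=\prod_{i=1}^3(x-e_i).$$
This defines $a_4$, $a_6$ and the eigenvalues $e_i$ of $X$, which need not be distinct. The vector $A=A_0+xA_1=(1,0,m,\ell)$ satisfies
$$q(A)=\ell^2+4p.$$
So the plane is nondegenerate exactly when this cubic has distinct roots, that is, when $\Delta\ne0$. The substitution $v=2y+\ell$ turns $v^2=q(A)$ into
$$y(y+\ell)=p,$$
which is equation (1). Thus $C_U$ is the Weierstrass curve (1), and $L_U=\mathcal O(2O)$, where $O$ is the point at infinity.

Differentiating $q$ at $A$ gives
$$\tfrac12dq_A(A')=\ell\,\big(a'\ell+d'-\langle b',m\rangle\big)+2a'p+2\langle m^\#,c'\rangle,$$
so that
$$A^\flat=(-\ell,\ 2m^\#,\ \ell m,\ \ell^2+2p).\tag{4}$$
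Using $p=y(y+\ell)$, $(m^\#)^\#=pm$ and $N(m^\#)=p^2$, we get
$$\tfrac12(A^\flat+vA)=\big(y,\ m^\#,\ (y+\ell)m,\ (y+\ell)^2\big)=y\,\nu(z),\qquad z=\frac{m^\#}{y}.\tag{5}$$

## 4. The three line bundles

**Proof of Theorem 1(a).** All the constructions are $H$-equivariant, so we may take $U=U(a_1,a_3,X)$. By (5), $\kappa$ maps $C=C_U$ into $S$.

For $\{i,j,k\}=\{1,2,3\}$, define rational functions on $C$ by
$$z_i=\frac{(x-e_j)(x-e_k)}{y}=\frac{y+\ell}{x-e_i}.$$
Use primes for functions on the second factor of $C\times C$. We claim that
$$N(z'-z)=\prod_i(z_i'-z_i).$$
To see this, use the first formula for $z_i$ and treat $x,y,x',y'$ as independent variables. For diagonal $X$ the identity is clear, since then $z=\operatorname{diag}(z_1,z_2,z_3)$. Both sides are $K$-invariant polynomials in $X$, the right side because it is symmetric in the $e_i$. By (F3) the identity holds for all $X$.

By (2) and (5), the section $(\kappa\times\kappa)^*\omega$ of $\mathcal O(6O)\boxtimes\mathcal O(6O)$ is therefore, up to a nonzero constant, the rational function
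$$y\,y'\prod_{i=1}^3(z_i'-z_i).\tag{6}$$

Put $R_i=(e_i,0)\in C$, and let $\iota$ be the involution $y\mapsto-y-\ell$. Then
$$\operatorname{div}y=\sum_iR_i-3O,\qquad \operatorname{div}(y+\ell)=\sum_i\iota R_i-3O,\qquad \operatorname{div}(x-e_i)=R_i+\iota R_i-2O.$$
Hence $\operatorname{div}z_i=\iota R_j+\iota R_k-R_i-O$. The pole at $O$ does not cancel. Neither does the pole at $R_i$, because no function on a genus one curve has a single simple pole. So $z_i:C\to\mathbb P^1$ is the double cover defined by
$$L_i=\mathcal O(R_i+O).$$

For a divisor $F$ on $C$, write $\widehat F=F\times C+C\times F$. Two distinct points have the same image under $z_i$ exactly when their sum lies in $|L_i|$. As $z_i$ is generically étale, it follows that
$$\operatorname{div}(z_i'-z_i)=\Gamma+s^*[L_i]-\widehat{R_i}-\widehat O.$$
The function (6) thus has divisor $3\Gamma+s^*\sum_i[L_i]-6\widehat O$, and the corresponding section has divisor $3\Gamma+s^*\sum_i[L_i]$. This gives $D_U$, which is unique because $s$ is surjective.

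We have $L_i\not\cong L_U$ since $R_i\ne O$. We have $L_1\otimes L_2\otimes L_3\cong L_U^3$ since $\sum R_i\sim3O$. In type $D_4$, formula (5) says that $\kappa=(z_1,z_2,z_3)$, which proves the last assertion. ∎

For $a=(a_1,a_3,a_4,a_6)\in\widetilde B$, define the *Weierstrass datum* $\mathbf w(a)$ as follows. The curve is (1), the line bundle is $\mathcal O(2O)$, and $D$ is the image of the divisor $\{y=0\}$ under the isomorphism $C\to\operatorname{Pic}^2C$, $P\mapsto\mathcal O(P+O)$. These form a datum $\mathbf w$ over $\widetilde B$. We have just shown that
$$\text{the datum of }U(a_1,a_3,X)\text{ is }\mathbf w(a_1,a_3,a_4,a_6).\tag{7}$$

**Proof of Theorem 1(b).** Apply the definitions of §1 to the tautological bundle on $\mathcal U=\mathcal U_G$. This gives a smooth projective family $\mathcal C\to\mathcal U$, a line bundle $\mathcal L$ and a morphism $\kappa:\mathcal C\to S$. Put $\mathcal E=\operatorname{Pic}^2_{\mathcal C/\mathcal U}$. The map $s:\mathcal C\times_{\mathcal U}\mathcal C\to\mathcal E$ is a smooth proper surjection of smooth varieties, with irreducible fibres.

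Let $Z=\operatorname{div}(\kappa\times\kappa)^*\omega-3\Gamma$. By (a), $Z$ restricts to $s^*D_U$ over each $U$. It is effective, since the multiplicity of $\Gamma$ can be read on a general fibre.

No prime component $Z'$ of $Z$ dominates $\mathcal E$. So $s^{-1}(s(Z'))$ is an irreducible proper closed subset containing $Z'$, and it must equal $Z'$. Since $s$ is smooth, $Z=s^*\mathcal D$ for an effective divisor $\mathcal D$ on $\mathcal E$.

The divisor $\mathcal D$ restricts to $D_U$ over each $U$. It is therefore a relative divisor of degree 3, disjoint from $o$. As $\mathcal U$ is reduced, the seesaw theorem gives $\mathcal D\sim3o$ locally on $\mathcal U$. Take $\alpha_G=(\mathcal C,\mathcal L,\mathcal D)$. ∎

## 5. The coarse moduli space

**Proof of Theorem 1(c).** Let $(C,L,D)$ be a datum over $T$. Zariski locally on $T$, the elliptic curve $(E,o)$ has Weierstrass coordinates $x,y$ [KM, §2.2]. This means that $1,x,y$ is a basis of sections of $\mathcal O(3o)$ and that
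$$y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6.$$
Such coordinates are unique up to $(x,y)\mapsto(u^2x+r,\ u^3y+r'x+r'')$, with $u$ a unit.

Locally on $T$, the divisor $D$ is cut out by a section of $\mathcal O(3o)$, unique up to a unit. The coefficient of $y$ in this section is a unit, because $D$ misses $o$. So we can choose $y$ with $D=\{y=0\}$, and then translate $x$ to make $a_2=0$. The only remaining freedom is $(x,y)\mapsto(u^2x,u^3y)$, which multiplies $a_i$ by $u^i$. The local maps $[a_1:a_3:a_4:a_6]$ therefore glue to a morphism $T\to B$. This defines a natural transformation $\xi:\mathcal M\to B$.

The points $O\in C$ with $2O\sim L$ form an étale cover of $T$ of degree 4. Over this cover, $P\mapsto\mathcal O(P+O)$ identifies $(C,O)$ with $(E,o)$. Hence *every datum is étale locally a pullback of $\mathbf w$*. Rescaling $a$ does not change the isomorphism class of $\mathbf w(a)$, so $\xi$ is bijective on $\mathbb C$-points.

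Now let $\eta:\mathcal M\to Y$ be a natural transformation to a scheme. The morphism $\eta(\mathbf w):\widetilde B\to Y$ is $\mathbb G_m$-invariant, so it factors through a unique $g:B\to Y$. The transformations $\eta$ and $g\circ\xi$ agree on $\mathbf w$. They therefore agree locally on every datum, and so they are equal. ∎

## 6. The isomorphism

**Proof of Theorem 1(d).** Conjugate planes have isomorphic data. So the classifying morphism of $\alpha_G$ is $H$-invariant, and it induces $\phi_G:M_G\to B$.

Let $V$ be the variety of triples $(a_1,a_3,X)$ with $X=\operatorname{diag}(e_1,e_2,e_3)$ traceless and $\Delta\ne0$. Let $S_3$ permute the $e_i$, and let $\mathbb G_m$ act by
$$\lambda\cdot(a_1,a_3,X)=(\lambda a_1,\lambda^3a_3,\lambda^2X).$$
By the theorem on symmetric polynomials, $V/S_3=\widetilde B$. Hence $V/\!/(S_3\times\mathbb G_m)=B$.

Consider the morphism $V\to M_G$ given by $(a_1,a_3,X)\mapsto U(a_1,a_3,X)$. It is $S_3$-invariant by (F1) and (F3). It is $\mathbb G_m$-invariant because
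$$h_u\,U(a_1,a_3,X)=U(u^2a_1,\ u^6a_3,\ u^4X).$$
It therefore induces a morphism $\sigma:B\to M_G$.

By (7), $\phi_G\circ\sigma=\mathrm{id}_B$. So $\sigma\circ\phi_G$ is the identity on the image of $\sigma$. By Lemma 2 and (F3), that image is dense in the variety $M_G$. Hence $\sigma\circ\phi_G=\mathrm{id}$, and $\phi_G$ is an isomorphism. ∎

This completes the proof of Theorem 1.

## 7. Complement: the full GIT quotient

Let $R_G=\bigoplus_kH^0(Gr(2,W),\mathcal O(k))^H$. Its elements of degree $k$ are the $SL_2\times H$-invariant polynomials of degree $2k$ in a pair $(A_0,A_1)\in W^2$. Write
$$(A_0+xA_1)^\flat=\sum_{i=0}^3F_ix^i,\qquad q(A_0+xA_1)=\sum_{i=0}^4f_ix^i,$$
and define
$$\begin{aligned}
I_1&=\omega(A_0,A_1),\\
I_3&=3\omega(F_0,F_3)-\omega(F_1,F_2),\\
I_4&=12f_0f_4-3f_1f_3+f_2^2,\\
I_6&=72f_0f_2f_4+9f_1f_2f_3-27f_0f_3^2-27f_1^2f_4-2f_2^3.
\end{aligned}$$
Here $I_3$ comes from the invariant pairing on binary cubics, and $I_4,I_6$ are the classical invariants of a binary quartic. So $I_k$ is an element of $R_G$ of degree $k$.

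**Theorem 3.** *In all five types, $R_G$ is the polynomial ring $\mathbb C[I_1,I_3,I_4,I_6]$, and $\phi_G$ extends to an isomorphism*
$$Gr(2,W)^{ss}/\!/H\xrightarrow{\ \sim\ }\mathbb P(1,3,4,6).$$
*Consequently $\Phi_G$ extends to an isomorphism of the full GIT quotients, and a plane is semistable exactly when some $I_k$ is nonzero on it.*

*Proof.* Evaluate invariants on the pairs (3) with $X$ diagonal. By (F3) the result is symmetric in the $e_i$, so we obtain a homomorphism
$$\rho:R_G\to\mathbb C[a_1,a_3,a_4,a_6].$$
It preserves degrees, because $h_u$ sends $A_0\wedge A_1$ to $u^{-2}$ times the bivector with parameters $(u^2a_1,u^6a_3,u^4X)$. It is injective by Lemma 2 and (F3).

Since $X$ is traceless, $m^\#=x^2\mathbf 1+xX+X^\#$. So (4) gives
$$F_0=(-a_3,*,*,*),\qquad F_1=(-a_1,\ 2X,\ a_3\mathbf 1-a_1X,\ *),$$
$$F_2=(0,\ 2\cdot\mathbf 1,\ a_1\mathbf 1,\ a_1^2),\qquad F_3=(0,0,0,2).$$
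Together with $\sum f_ix^i=\ell^2+4p$, this yields
$$\begin{aligned}
\rho(I_1)&=a_1,\\
\rho(I_3)&=a_1^3-12a_3,\\
\rho(I_4)&=a_1^4-24a_1a_3-48a_4,\\
\rho(I_6)&=-2a_1^6+72a_1^3a_3+144a_1^2a_4-432a_3^2-1728a_6.
\end{aligned}$$
This system is triangular, so $\rho$ is an isomorphism and the $I_k$ are free generators. By (7), the induced isomorphism $\operatorname{Proj}R_G\to\mathbb P(1,3,4,6)$ agrees with $\phi_G$ on the image of $\sigma$, which is all of $M_G$. ∎

## 8. Comparison with the formulation in [Liu]

These remarks only match definitions. They are not used in the proofs above.

**Secant lines.** A point of $\mathbb PW$ off the quartic lies on a unique secant line of $S$ [Cl, LM]. In [Liu], the curve $C_U$ and the map $\kappa$ are defined by the two points of $S$ on this secant. By (5), both points $[A^\flat\pm vA]$ lie on $S$, and the line joining them contains $[A]$. The two constructions thus agree off the branch locus. Since both give smooth double covers, they agree everywhere, and the same holds in families. Liu's three line bundles are defined by the same divisor as in Theorem 1(a), so our $\alpha_G$ is Liu's datum.

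**The functor.** The relation $L_1\otimes L_2\otimes L_3\cong L^3$ is written pointwise in [Liu, Definition 4.1]. We impose it scheme-theoretically, as in [Liu, Definition A.1]. The two readings agree over reduced bases such as $\mathcal U_G$. By the last sentence of Theorem 1(a), our bijection $\mathcal M(\mathbb C)\to M(\mathbb C)$ is Liu's. Hence so is the morphism $\Phi_G$.

**Smooth sections.** The quartic $\{q=0\}$ is the dual variety of $S$. If $[A]$ is a smooth point of the quartic, the hyperplane $A^\perp$ is tangent to $S$ only at $[A^\flat]$. If $[A]$ is a singular point, it is tangent along a set of positive dimension [Cl, LM].

The intersection $S\cap\mathbb P(U^\perp)$ fails to be transverse exactly when some $[A]\in\mathbb PU$ has a point of tangency in $\mathbb P(U^\perp)$. For a smooth point $[A]$ of the quartic, this says that $dq_A|_U=0$. For a singular point it always holds, because a projective set of positive dimension meets every hyperplane. So the section is smooth of codimension two exactly when $q|_U$ has no multiple root.

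## References

[BH] M. Bhargava and W. Ho, *Coregular spaces and genus one curves*, Cambridge J. Math. 4 (2016), 1–119; arXiv:1306.4424.

[Cl] J.-L. Clerc, *Special prehomogeneous vector spaces associated to $F_4,E_6,E_7,E_8$ and simple Jordan algebras of rank 3*, J. Algebra 264 (2003), 98–128.

[FK] J. Faraut and A. Korányi, *Analysis on Symmetric Cones*, Oxford University Press, 1994.

[GKZ] I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants*, Birkhäuser, 1994.

[KM] N. Katz and B. Mazur, *Arithmetic Moduli of Elliptic Curves*, Princeton University Press, 1985.

[Kr] S. Krutelevich, *Jordan algebras, exceptional groups, and Bhargava composition*, J. Algebra 314 (2007), 924–977; arXiv:math/0411104.

[LM] J. M. Landsberg and L. Manivel, *The projective geometry of Freudenthal's magic square*, J. Algebra 239 (2001), 477–512; arXiv:math/9908039.

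[Liu] Y. Liu, *Moduli of codimension two linear sections of subadjoint varieties*, arXiv:2403.17230 (2024).

[Ma] L. Manivel, *$F_4$ and desmic quartic surfaces*, arXiv:2508.16156 (2025).

[Po] A. Pollack, *Lifting laws and arithmetic invariant theory*, Cambridge J. Math. 6 (2018), 347–449; arXiv:1609.08273.

[Vi] È. B. Vinberg, *The Weyl group of a graded Lie algebra*, Math. USSR Izv. 10 (1976), 463–495.
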